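\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zt}{\widehat{\mathbb{Z}}_2}
\newcommand{\Qt}{\widehat{\mathbb{Q}}_2}
\newcommand{\half}{[\tfrac12]}

\begin{document}

\title{$PD_3$-complexes which bound over a space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $PD_3$-complex $P$ with a map $f$ to a space $X$ bounds over $X$
if and only if $f_*[P]=0$ and an invariant in a quotient of
$L_3^p(\Z[\pi_1(X)])$ vanishes.
If $\pi_1(P)$ is torsion free and satisfies the Farrell--Jones conjectures
then $P$ bounds $\pi_1$-injectively.
In contrast to the case of 3-manifolds, some $PD_3$-complexes do not:
if $\pi_1(P)$ is dihedral of order $2m$ then $P$ bounds $\pi_1$-injectively
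if and only if $-1$ is a square modulo $m$.
\end{abstract}

\keywords{bordism, dihedral group, $PD_3$-complex, $\pi_1$-injective, surgery obstruction}

\subjclass{57P10, 57R67}

\maketitle

A closed 3-manifold $M$ with a map $f$ to a space $X$ bounds over $X$
exactly when $f_*[M]=0$.
Since every group embeds in an acyclic group,
$M$ is therefore the boundary of a 4-manifold $W$ for which
$\pi_1(M)\to\pi_1(W)$ is injective.
This goes back to Hausmann \cite{Ha};
Lin and Wang have shown that $\pi_1(W)$ can be finite
if $\pi_1(M)$ is finite \cite{LW}.

Hillman proved that every $PD_3$-complex bounds a $PD_4$-pair \cite{Hi21}.
His null-bordisms retain nothing of the fundamental group
except the orientation character.
(See also \cite{La} for the low-dimensional $PD$-bordism of a point,
and \cite{DH} for the boundaries of aspherical $PD_4$-pairs.)
In dimensions $n\geq5$ the $PD$-bordism of any space is described by the
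exact sequence of Levitt, Jones and Quinn \cite{HV},
which Klein has recently proved by homotopy theory for $n\geq8$ \cite{Kl}.
We have not found a corresponding result for $n=3$.
Here one cannot do surgery on the complex itself,
since a $PD_3$-complex with a manifold 1-skeleton
is already homotopy equivalent to a manifold \cite{Hi21}.

In \S1 we define a bordism invariant $s(P,f)$ of a $PD_3$-complex over a space $X$.
It is a projective version of Ranicki's total surgery obstruction \cite{Ra92}.
In \S2 we show that $f_*[P]$ and $s(P,f)$ are complete invariants of bordism,
for all $X$ and all orientation characters (Theorem \ref{main}).
Hillman's theorem is the case in which $X$ is a point or $RP^\infty$.

The remaining sections concern $\pi_1$-injectivity.
In \S3 we give a criterion for $P$ to bound $\pi_1$-injectively,
and verify it when $\pi_1(P)$ is torsion free
and satisfies the Farrell--Jones conjectures.
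In \S4 we show that the criterion can fail.
For instance, if Swan's complex with fundamental group $S_3$ bounds $Z$
then the elements of order 3 die in $\pi_1(Z)$.
In \S5 we settle the dihedral case completely:
a $PD_3$-complex with fundamental group dihedral of order $2m$
bounds $\pi_1$-injectively if and only if
all prime factors of $m$ are congruent to 1 modulo 4 (Theorem \ref{dihedral}).
Hillman's question, whether every $PD_3$-group bounds a $PD_4$-pair of groups,
remains open.

\section{an invariant of bordism}

As in \cite{Wa67}, $PD_n$-complexes and pairs are finitely dominated.
Our $PD_3$-complexes are connected unless we say otherwise.
Let $X$ be a connected cell complex with fundamental group $\Gamma$,
let $w:\Gamma\to\Z^\times$ be a homomorphism,
and give $\Lambda=\Z[\Gamma]$ the $w$-twisted involution.
A manifold, $PD$-complex or $PD$-pair is {\it over\/} $(X,w)$ if it has
a map $f$ to $X$ and a fundamental class with coefficients $f^*\Z^w$.
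Let $\Omega_n(X,w)$ and $\Omega_n^{PD}(X,w)$ be the bordism groups
of manifolds and of $PD$-complexes.
Since $\Omega_q^{SO}=0$ for $1\leq q\leq3$,
the Atiyah--Hirzebruch spectral sequence shows that
$\Omega_3(X,w)\cong H_3(X;\Z^w)$ and that
$\Omega_4(X,w)$ maps onto $H_4(X;\Z^w)$.

We use the algebraic theory of surgery \cite{Ra80},
always with finitely generated {\it projective\/} modules.
Thus $L_n(R)$ is the cobordism group of $n$-dimensional quadratic Poincar\'e
complexes of such modules over $R$.
We write $Q[i]$ for the complex with the module $Q$ in degree $i$,
and $\chi$ for the Euler characteristic in $K_0(R)$.
The following calculations are in \cite[\S13]{Wa70}.
The group $L_3(\Z)$ is 0.
For either orientation character, $L_3(\Z[z,z^{-1}])$ has order 2,
and is generated by the obstruction of a normal map
to an $S^2$-bundle over $S^1$.
The group $L_3(\Z[\Z/2\Z])$ is 0 if the orientation character is nontrivial,
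and otherwise is the image of $L_3(\Z[z,z^{-1}])$.

Let $I(\Gamma)$ be the subgroup of $L_3(\Lambda)$ generated by
the images of the groups $L_3(\Z[z,z^{-1}])$,
under all homomorphisms $\langle z\rangle\to\Gamma$.

Let $f:P\to X$ be a $PD_3$-complex over $(X,w)$.
There is a degree-1 map $g:M\to P$ from a closed connected 3-manifold,
as $\Omega_3(P,f^*w)\cong H_3(P;f^*\Z^w)$.
Every such map can be made into a normal map.
Indeed, stable vector bundles over $M$ are classified by $w_1$ and $w_2$,
and $w_2(\nu_M)=0$, so $\nu_M$ is induced from a line bundle over $P$.
A (degree-1) normal map $g$ has a quadratic kernel $K(g)$ over $\Lambda$.
Its homology modules $K_i(g)$ are the kernels of
$H_i(M;\Lambda)\to H_i(P;\Lambda)$, and are 0 unless $i=1$ or 2.
Let $\sigma(g)\in L_3(\Lambda)$ be the class of $K(g)$.
If $P$ is not connected we add the contributions of the components.

\begin{lemma}
\label{inv}
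If a possibly disconnected $PD_3$-complex $P$ bounds over $(X,w)$
then $\sigma(g)\in I(\Gamma)$ for every normal map $g:M\to P$.
\end{lemma}

\begin{proof}
A normal $n$-space over $(X,w)$ is a finitely dominated complex over $X$,
with a stable spherical fibration oriented by $w$
and a stable map from $S^n$ to the Thom space.
We need two standard facts about these
(see \cite{HV}, \cite[\S7.3]{Ra81} and the summary in \cite[\S2]{La}).
First, their bordism groups $\Omega_n^N(X,w)$ are the $w$-twisted homology
groups of $X$ with coefficients in $MSG$,
and $\pi_q(MSG)$ is $\Z$, 0, 0, $\Z/2\Z$ for $q=0,1,2,3$.
Secondly, the failure of duality defines a natural homomorphism
$\vartheta:\Omega_4^N(X,w)\to L_3(\Lambda)$.
This vanishes on $PD_4$-complexes, and has the value $\pm\sigma(g)$
on any space obtained by capping off the two ends of
the mapping cylinder of a normal map $g$ with $PD_4$-pairs.

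By the Atiyah--Hirzebruch spectral sequence,
$\Omega_4^N(X,w)$ is generated by closed manifolds and by classes
which come from the 1-skeleton of $X$.
The latter are sums of classes which come from maps $S^1\to X$.
Hence $\vartheta$ has image in $I(\Gamma)$, by naturality.

If $P$ bounds $Z$ over $(X,w)$ then $(fg)_*[M]=f_*[P]=0$,
and so $M$ bounds a manifold $W$ over $(X,w)$.
Thus $\pm\sigma(g)=\vartheta(Z\cup MCyl(g)\cup W)$ lies in $I(\Gamma)$.
\end{proof}

\begin{defn}
Let $s(P,f)$ be the image of $\sigma(g)$ in $L_3(\Lambda)/I(\Gamma)$.
If $X=K(\Gamma,1)$ and $f$ induces $\rho:\pi_1(P)\to\Gamma$
we also write $s(P,\rho)$.
\end{defn}

Lemma \ref{inv}, applied to the boundary of $P\times[0,1]$,
shows that $s(P,f)$ does not depend on $g$.
It also shows that $s$ is a homomorphism on $\Omega_3^{PD}(X,w)$.
Clearly $s$ is natural in $(X,w)$, and vanishes on manifolds.

\section{bordism over a space}

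We construct null-bordisms in two steps.
The first adapts 3-dimensional homology surgery
(\cite[Theorem 11.3A]{FQ}, \cite{KT})
to projective modules and to coefficients in a quotient group, as in \cite{CS}.
The second starts from the space $MCyl(g)\cup W$ used in \cite{Hi21},
and repairs duality by attaching cells.

\begin{lemma}
\label{surgery}
Let $g:M\to P$ be a normal map, with $M$ connected.
If $\pi_1(f)$ is onto and $\sigma(g)=0$ then $g$ is normally bordant
to a map $g'$ with connected domain such that $K_1(g')$ is projective.
\end{lemma}

\begin{proof}
Let $K=K(g)$, with quadratic structure $\psi$,
and let $K\to N$ be a null-cobordism.
After algebraic surgery we may assume that $H_i(N)=0$ for $i\leq1$.
Then $H_i(N,K)=0$ for $i\leq1$ also, and so, by duality,
$N\simeq Q[2]$ for some finitely generated projective module $Q$.
Choose $Q'$ such that $Q\oplus Q'=F^*$, where $F$ is free of finite rank $r$.
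Extending by 0 gives a quadratic pair $(j:K\to F^*[2],(\delta\psi,\psi))$.
The effect of algebraic surgery on this pair is equivalent to
$Q'[1]\oplus Q'^*[2]$.
It remains to realize this algebraic surgery geometrically.

The homotopy class of $j$ is dual to a homomorphism $F\to K_1(g)$.
Since $\pi_1(g)$ and $\pi_1(f)$ are onto, $\pi_2(g)$ maps onto $K_1(g)$.
Hence the images of the basis elements of $F$ are represented by
the components of a link $L$ in $M$, with null-homotopies in $P$.
As $\pi_1(SO(2))$ maps onto $\pi_1(SO)$,
we may frame $L$ so that the trace of surgery on $L$ is a normal bordism.
This bordism determines a quadratic pair $(j,(\delta\psi_L,\psi))$,
and the kernel at its far end is the effect of algebraic surgery on this pair
\cite[II, Proposition 7.3]{Ra80}.
Two extensions of $\psi$ over $j$ differ by an element of $Q_4(F^*[2])$,
and so $\delta\psi=\delta\psi_L+\theta$ for some $\theta:F\to F^*$.

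Add to $L$ a further $r$ zero-framed Hopf links, in a small ball.
This adds $r$ summands $S^2\times S^2$ to the trace.
It replaces $F$ by $F\oplus F\oplus F^*$,
and $\delta\psi_L$ by its sum with the hyperbolic quadratic form on $F\oplus F^*$.
Since $\pi_1(M)$ maps onto $\Gamma$,
we may slide the components of $L$ over the new components
until their handles represent the images of the basis of $F$ under
$(1,1,\theta):F\to F\oplus F\oplus F^*$.
Let $L'$ be the link formed by these $r$ slid components alone.
Its trace is a sub-handlebody of the larger trace.
Hence it is a normal bordism, and its quadratic pair is obtained by
restricting along $(1,1,\theta)$.
This pair is $(j,(\delta\psi_L+\theta,\psi))$,
so surgery on $L'$ gives a map $g'$ with $K_1(g')\cong Q'$.
\end{proof}

\begin{lemma}
\label{cells}
Suppose that $X$ is a finite complex, $\pi_1(f)$ is onto and $f_*[P]=0$.
If there is a degree-$1$ map $g:M\to P$ with $M$ connected and
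$K_1(g)$ projective then $P$ bounds a $PD_4$-pair $(Z,P)$ over $(X,w)$
with $\pi_1(Z)\cong\Gamma$.
\end{lemma}

\begin{proof}
All homology and cohomology groups in this proof have coefficients $\Lambda$.
Let $K_i=K_i(g)$.
Then $K_1$ is finitely generated,
and the intersection pairing of $M$ gives an isomorphism $K_2\cong K_1^*$.

The manifold $M$ bounds a connected manifold $W$ over $(X,w)$.
After surgery on circles we may assume that $\pi_1(W)\cong\Gamma$.
Let $Y=MCyl(g)\cup_MW$.
Then $\pi_1(Y)\cong\Gamma$, since $\pi_1(g)$ is onto, and
\[
H_i(Y,W)\cong K_{i-1},\qquad
H^i(Y,P)\cong H^i(W,M)\cong H_{4-i}(W).
\]
Since $H_1(W)=0$, the map $\pi_2(Y)=H_2(Y)\to K_1$ is onto.
Let $\alpha$ be a section.
The image of $\alpha(K_1)$ in $\pi_2(X)$ is finitely generated.
After adding summands $S^2\times S^2$ to $W$, suitably mapped to $X$,
we may assume that it lies in the image of $\pi_2(W)$.
As $K_1$ is projective, we may then subtract from $\alpha$ a homomorphism
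$K_1\to\pi_2(W)$, and arrange that $\alpha(K_1)$ maps to 0 in $\pi_2(X)$.

Let $F$ be a free module of countable rank such that $K_1\oplus F$ is free.
Wedge onto $Y$ one 2-sphere for each basis element of $F$,
and attach 3-cells along the images of a basis under
$\alpha\oplus1:K_1\oplus F\to\pi_2(Y)\oplus F$.
Let $Z$ be the resulting complex.
The map to $X$ extends over $Z$, and $\pi_1(Z)\cong\Gamma$.
Moreover $C_*(Z,Y)\simeq K_1[3]$, with connecting homomorphism $\alpha$.
Hence $Z$ is finitely dominated \cite{Wa66}.

Let $[Z]$ be the image in $H_4(Z,P;\Z^w)$ of the fundamental class of $(W,M)$.
Its boundary is $\pm[P]$, and cap product with $[Z]$ is the composite
\[
H^i(Z,P)\xrightarrow{u}H^i(Y,P)\cong H_{4-i}(W)\xrightarrow{v}H_{4-i}(Z).
\]
Now $H^*(Z,Y)$ is $K_1^*$, in degree 3.
Since $\alpha$ is a section, $H_*(Z,W)$ is $K_2$, in degree 3.
Thus there are exact sequences
\begin{gather*}
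0\to H^2(Z,P)\xrightarrow{u}H_2(W)\xrightarrow{a}K_1^*\to
H^3(Z,P)\xrightarrow{u}H_1(W)\to0,\\
0\to H_3(W)\xrightarrow{v}H_3(Z)\to K_2\xrightarrow{b}
H_2(W)\xrightarrow{v}H_2(Z)\to0,
\end{gather*}
and $u$ and $v$ are isomorphisms in the degrees not shown.
The map $b$ is induced by the inclusion of $M$.
If $x\in H_2(W)$ and $k\in K_1$ then $a(x)(k)$ is the intersection number
of $x$ with the image of $\alpha(k)$ in $H_2(Y,P)\cong H_2(W,M)$,
which is a class with boundary $\pm k$.
Hence $ab$ is the isomorphism $K_2\cong K_1^*$ given by intersections in $M$,
up to sign.
Therefore $a$ is onto, $b$ is injective and
$H_2(W)=\mathrm{Ker}(a)\oplus\mathrm{Im}(b)$.
It follows that $vu$ is an isomorphism in every degree,
and so $(Z,P)$ is a $PD_4$-pair.
\end{proof}

\begin{theorem}
\label{main}
A $PD_3$-complex $f:P\to X$ over $(X,w)$ bounds over $(X,w)$ if and only if
$f_*[P]=0$ in $H_3(X;\Z^w)$ and $s(P,f)=0$.
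If so, and if $\Gamma$ is finitely presentable,
there is a null-bordism $Z$ such that $\pi_1(Z)\to\Gamma$ is an isomorphism.
\end{theorem}

\begin{proof}
The conditions are necessary, by Lemma \ref{inv}.
Suppose that they hold.
Homology and $L$-groups commute with direct limits,
so $f$ factors up to homotopy through a finite complex
over which they still hold.
If $\Gamma$ is finitely presentable we may attach 1-cells and 2-cells
to give this complex the fundamental group $\Gamma$.
Thus we may assume that $X$ is finite.

The complex $P$ has a top cell \cite[Theorem 2.4]{Wa67},
and so we may attach 1-handles to $P\times[0,1]$,
mapping them to any chosen loops in $X$.
This gives a bordism from $P$ to a connected sum $P'$ of $P$
with $S^2$-bundles over $S^1$.
We choose enough loops to make $\pi_1(P')\to\Gamma$ onto.
If $g:M\to P$ is a normal map then $\sigma(g)\in I(\Gamma)$
is a sum of obstructions of normal maps to such bundles.
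Including these among the summands,
and forming the connected sum of the normal maps,
we obtain a normal map to $P'$ with obstruction 0.

By Lemmas \ref{surgery} and \ref{cells},
$P'$ bounds a pair $(Z',P')$ with $\pi_1(Z')\cong\Gamma$.
Adjoining the bordism from $P'$ back to $P$ adds only 3-handles to $Z'$,
and gives the required pair $(Z,P)$.
\end{proof}

Every bordism class has a connected representative, by connected sum.
Thus the homomorphism
\[
\Omega_3^{PD}(X,w)\to H_3(X;\Z^w)\oplus L_3(\Lambda)/I(\Gamma)
\]
is injective, and $P$ is bordant over $(X,w)$ to a manifold
if and only if $s(P,f)=0$.
If $X$ is a point, or if $X=RP^\infty$ and $w$ is nontrivial,
then both summands are 0,
and we recover Theorem 1 of \cite{Hi21} and its Addendum.

\section{$\pi_1$-injectivity}

We say that $P$ {\it bounds $\pi_1$-injectively\/} if there is a $PD_4$-pair
$(Z,P)$ such that $\pi_1(P)\to\pi_1(Z)$ is injective.
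We do not require $Z$ to be orientable.
Acyclic groups remove the homological condition from Theorem \ref{main},
just as they do for manifolds in \cite{Ha}.

\begin{theorem}
\label{crit}
Let $\rho:\pi_1(P)\to G$ and $w:G\to\Z^\times$ be homomorphisms
such that $w\rho=w_1(P)$.
Suppose that $s(P,\rho)=0$, or that the assembly map
$H_3(G;\mathbf{L}(\Z)^w)\to L_3(\Z[G])$ is onto.
Then there is a $PD_4$-pair $(Z,P)$ such that the kernel of
$\pi_1(P)\to\pi_1(Z)$ is contained in $\mathrm{Ker}(\rho)$.
If $w$ is trivial then $Z$ may be chosen orientable.
\end{theorem}

\begin{proof}
Embed $G$ in an acyclic group $A$ \cite{BDH}.
Let $J=w(G)$ and $\Gamma=A\times J$,
with orientation character the projection to $J$.
Then $G$ embeds in $\Gamma$, compatibly with the orientation characters,
and the inclusion of $J$ into $\Gamma$ induces isomorphisms
on $w$-twisted homology, ordinary or generalized.
Hence $H_3(\Gamma;\Z^w)=0$.
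Moreover, the degree-3 assembly map for $\Gamma$ factors through
$L_3(\Z[J])=0$.
Under either hypothesis the image of $s(P,\rho)$ over $\Gamma$ is therefore 0,
and so $P$ bounds over $K(\Gamma,1)$, by Theorem \ref{main}.
\end{proof}

Together with Lemma \ref{inv}, this shows that $P$ bounds $\pi_1$-injectively
if and only if $s(P,\rho)=0$ for some monomorphism $\rho$,
with some extension of the orientation character.

If a torsion free group satisfies the Farrell--Jones conjectures
in $K$- and $L$-theory then its assembly maps are isomorphisms.
This is so for torsion free hyperbolic groups, for instance \cite{BL}.

\begin{cor}
If $\pi_1(P)$ is torsion free and satisfies the Farrell--Jones conjectures
then $P$ bounds $\pi_1$-injectively.
\qed
\end{cor}

For aspherical $P$ with hyperbolic fundamental group
the vanishing of $s(P,\mathrm{id})$ is due to
Ferry, L\"uck and Weinberger \cite{FLW}.
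(A proof of Cannon's Conjecture has since been announced \cite{OA},
and this would make such $P$ homotopy equivalent to manifolds.)
Theorem \ref{crit} applies also to quotients of $\pi_1(P)$,
with no assumption on $P$.

\section{dihedral groups: an obstruction}

From now on $m>1$ is odd,
$D=\langle c,t\mid c^m=t^2=1,\ tct=c^{-1}\rangle$ and $C=\langle c\rangle$,
and $P$ is a $PD_3$-complex with fundamental group $D$.
Such complexes exist for all odd $m$ \cite{Sw},
no other non-abelian dihedral groups occur,
and none of these complexes is homotopy equivalent to a manifold \cite{Mi}.
The complex $P$ is orientable, $\widetilde{P}\simeq S^3$,
and the image of $[P]$ generates
$H_3(D)\cong H_3(C)\oplus H_3(\langle t\rangle)\cong\Z/2m\Z$.
(See \cite[Chapter 5]{Hi20}.)

For each divisor $d>1$ of $m$ let $E_d=\Zt\otimes\Z[\zeta_d]$,
with $c$ acting as $\zeta_d$ and $t$ as complex conjugation.
Then
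\[
\Zt[D]=\Zt[D/C]\times B,\qquad B=\textstyle\prod_dB_d,
\]
where $B_d$ is the twisted group ring of $\langle t\rangle$ over $E_d$.
Since $\zeta_d-\zeta_d^{-1}$ is a 2-adic unit,
$B_d$ is the ring of endomorphisms of $E_d$ over the subring fixed by $t$.
It is thus a product of rings of $2\times2$ matrices over
unramified extensions of $\Zt$.
In particular, $B$-lattices are projective,
are determined by their rationalizations,
and are isomorphic to their duals.
Let $E=\oplus_dE_d$.
Then $B\cong E\oplus E$ and $B\otimes_{\Z[D]}\Z[D/\langle t\rangle]\cong E$.

\begin{lemma}
\label{model}
There is a normal map $g:M\to P$ whose kernel $K$ is acyclic over $\Zt[D/C]$,
and such that $B\otimes K\simeq C_*(M;B)\simeq E[1]\oplus E[2]$.
The projection onto $E[2]$ underlies a quadratic null-cobordism of $B\otimes K$.
\end{lemma}

\begin{proof}
Every generator of $H_3(C)$ is the class of a lens space.
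Hence there is a lens space $L$ such that $M=L\#RP^3$,
mapped to $K(D,1)$ by means of $C$ and $\langle t\rangle$,
has the same class as $P$.
This map lifts to $P$, since $P\to K(D,1)$ is 3-connected.
The lift has degree congruent to 1 modulo $2m$,
and so may be changed on a 3-cell to a map $g$ of degree 1.

The double covers of $M$ and $P$ associated to $C$ are $\Zt$-homology spheres,
which gives the first assertion.
As $C$ acts trivially on $H_*(\widetilde{P})$, the complex $C_*(P;B)$ is acyclic.
The $D$-cover $\widetilde{M}$ of $M$ is assembled from 3-spheres indexed by
$D/C$ and $D/\langle t\rangle$, joined by tubes indexed by $D$.
This gives an exact sequence $0\to H_1(M;B)\to B\to E\to0$.
Hence $H_1(M;B)\cong E$, and $H_2(M;B)\cong E^*\cong E$, by duality.
Finally, the quadratic structure extends over the projection
since $Q_3(E[2])=0$,
and the pair is Poincar\'e since $H_1(M;B)$ and $H_2(M;B)$ are dual.
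\end{proof}

The module $E$ is the semicharacteristic which Lee used to reprove
Milnor's theorem \cite{Le} (see also \cite{Da}).
We shall use the Hattori--Stallings rank to show that it can survive
in every larger group, finite or not.

\begin{theorem}
\label{obstr}
Let $\rho:D\to\Gamma$ be a homomorphism, where $w\rho$ is trivial.
If the order of $\rho(c)$ is divisible by a prime $p\equiv3$ mod $4$
then $s(P,\rho)\not=0$.
\end{theorem}

\begin{proof}
Let $k=\mathbb{F}_4$, with the trivial involution.
If $u$ is an endomorphism of a finitely generated projective
$k[\Gamma]$-module, let $r(u)\in k$ be the sum of the coefficients of its
Hattori--Stallings trace over the conjugacy classes of elements of order $p$.
Then $r(u^*)=r(u)$.
Setting $r(Q)=r(\mathrm{id}_Q)$ gives a homomorphism $r:K_0(k[\Gamma])\to k$.
We make four observations.

(1) {\it $r$ is $0$ on the image of $K_0(\Z[\Gamma])$.}
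For the Hattori--Stallings rank of a projective $\Z[\Gamma]$-module
vanishes at all nontrivial elements of finite order,
by a result of Linnell \cite[Lemma 4.1]{Li}.

(2) {\it $r(\chi(N))=0$ for every $4$-dimensional quadratic Poincar\'e complex
$N$ over $k[\Gamma]$.}
Such a complex is cobordant to a nonsingular quadratic form $(Q,\psi)$,
and $\chi(N)-[Q]$ is of the form $x+x^*$, on which $r$ vanishes.
If $\lambda=\psi+\psi^*$ then
$\mathrm{id}_Q=\lambda^{-1}\psi+\lambda^{-1}\psi^*$.
Since $r(\lambda^{-1}\psi)=r(\psi^*\lambda^{-1})=r(\lambda^{-1}\psi^*)$,
we have $r(Q)=0$.

(3) {\it The generator of $L_3(\Z[z,z^{-1}])$ has a null-cobordism
over $k[z,z^{-1}]$ by a complex of free modules.}
For either orientation character, the change of rings factors through
$\mathbb{F}_2[z,z^{-1}]$.
For a field $\mathbb{F}$ the Shaneson--Ranicki splitting gives
a natural isomorphism $L_3(\mathbb{F}[z,z^{-1}])\cong L_2(\mathbb{F})$,
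and the Arf invariant shows that $L_2(\mathbb{F}_2)\to L_2(\mathbb{F}_4)$ is 0.
Projective $k[z,z^{-1}]$-modules are free.

(4) {\it $r(E')=1$, where $E'=k[\Gamma]\otimes_{\Zt[D]}E$.}
The rank of $E$ over $\Zt[D]$ may be computed over $\Qt[D]$,
where $E$ is given by the idempotent
\[
\tfrac12\big(1-\tfrac1m\textstyle\sum_jc^j\big)(1+t).
\]
Its coefficient at each class $\{c^j,c^{-j}\}$ with $c^j\not=1$ is $-1/m$.
If $\rho(c)$ has order $m'$ then exactly $(m/m')(p-1)/2$ of these classes
map to elements of order $p$, and this number is odd.
No other class of $D$ maps to elements of order $p$.

Suppose that $s(P,\rho)=0$, and let $K$ be as in Lemma \ref{model}.
Then there are complexes $K^{(1)},\dots,K^{(n)}$, induced from rings $\Z[z,z^{-1}]$,
such that $(\Lambda\otimes K)\oplus\bigoplus_iK^{(i)}$ has a null-cobordism
over $\Lambda$.
Over $k[\Gamma]$ this sum has a second null-cobordism,
the sum of $E'[2]$ and the free complexes given by (3).
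Let $N$ be the union of the two null-cobordisms.
Then $\chi(N)-[E']$ lies in the image of $K_0(\Z[\Gamma])$.
Hence $r(\chi(N))=1$, by (1) and (4), which contradicts (2).
\end{proof}

\begin{cor}
\label{swan}
If $(Z,P)$ is a $PD_4$-pair, orientable or not,
then the order of the image of $D$ in $\pi_1(Z)$
has no prime factor congruent to $3$ modulo $4$.
In particular, if $D=S_3$ the image has order at most $2$.
\qed
\end{cor}

\section{dihedral groups: null-bordisms}

The converse uses localization at 2, in the manner of \cite{Wa76}.
All orientation characters in this section are trivial.
We recall what we need from \cite[Chapter 3]{Ra81}.

For a finite group $G$ let $T(G)$ be the relative $L$-group of the localization
$\Z[G]\to\Z\half[G]$.
Its elements are the cobordism classes of pairs $(K,N)$,
where $K$ is a 3-dimensional quadratic Poincar\'e complex over $\Z[G]$
and $N$ is a null-cobordism of $K\half$
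with $\chi(N)$ in the image of $K_0(\Z[G])$.
Let $\iota:T(G)\to L_3(\Z[G])$ be the map which forgets $N$.
The group $T(G)$ is natural in $G$,
and is unchanged if $\Z[G]$ is replaced by $\Zt[G]$.
Thus it splits as a direct sum whenever $\Zt[G]$ splits
as a product of rings with involution.

Let $A$ be a factor of $\Zt[G]$.
Over $A\half$ we identify quadratic with symmetric structures, by symmetrization.
A nonsingular hermitian form $y$ over $A\half$, on a module extended from
a projective $A$-module, defines an element $\partial y=(0,y)$ of $T(G)$.
This element is 0 if $y$ comes from a nonsingular even form over $A$.
If $K$ has a null-cobordism $N'$ over $A$ then the $A$-component of $(K,N)$ is
$\partial(N\cup N'\half)$.
If $A$ is a product of matrix rings over discrete valuation rings
then $\partial$ is defined on the whole Witt group $W(A\half)$.

We shall say that a class in $W(B_d\half)$ is {\it admissible\/}
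if it is a sum of classes $a\lambda$, where $a\in\Qt^\times$ and
$\lambda$ is a nonsingular hermitian form over $B_d$
on a direct sum of copies of $E_d$.

\begin{lemma}
\label{orbifold}
Let $g$ be as in Lemma \ref{model}.
There are admissible classes $y_d$ such that
$\sigma(g)\equiv\sum_d\iota\partial y_d$ modulo $I(D)$.
\end{lemma}

\begin{proof}
Let $D$ act on the unit sphere $S$ in $\mathbb{C}^2$ by
$c(u,v)=(\zeta_mu,\zeta_m^nv)$ and $t(u,v)=(\bar{u},\bar{v})$.
The action preserves orientation, and $C$ acts freely if $n$ is prime to $m$.
Choose such an $n$ for which $S/C$ and $\widetilde{P}/C$
have the same class in $H_3(C)$.
As $S$ is 2-connected there is a $D$-map $h:\widetilde{P}\to S$,
and its degree is congruent to 1 modulo $m$.
The degree is even, since $t$ has fixed points on $S$,
and any two $\langle t\rangle$-maps $\widetilde{P}\to S$
have degrees of the same parity.
We may change the degree by any multiple of $2m$,
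and so we may assume that it is $4^e$, for some $e>0$.

The involutions of $D$ fix $m$ disjoint circles in $S$.
Attach 2-handles $D^2\times D^2$ to $S\times[0,1]$ along these circles,
equivariantly, with each stabilizer acting on its handle by $(1,-1)$.
Then $D$ acts freely on the new boundary.
Since $C$ acts freely on the whole cobordism,
the quotient of the new boundary has the same class in $H_3(D)$ as $M$,
except perhaps for the class of $RP^3$.
We can correct this by adding $D\times_{\langle t\rangle}D^4$,
where $t$ acts on the 4-disc by $-1$.
As $\Omega_3(K(D,1))\cong H_3(D)$, we obtain a compact oriented $D$-manifold $V$
with boundary $\widetilde{M}\sqcup-S$,
whose isotropy groups have order at most 2.

The chain modules of an equivariant triangulation of $V$ are sums of copies of
$\Z[D]$ and $\Z[D/\langle t\rangle]$.
These are projective over $R=\Z\half[D]$, and also over $B$.
For projective modules the norm identifies coinvariants with invariants.
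Hence the diagonal approximation and the invariant fundamental cycle make $C_*(V)$
a symmetric Poincar\'e cobordism from $C_*(\widetilde{M})$ to $C_*(S)$,
over each of these two rings.
Over $R$, the chain map $2^{-e}h_*$ is an equivalence of symmetric complexes
$C_*(\widetilde{P})\simeq C_*(S)$.
Since $C_*(\widetilde{M})\simeq K\oplus C_*(\widetilde{P})$,
glueing the two copies of $C_*(\widetilde{P})$ together gives
a null-cobordism $N$ of $K$ over $R$.
Over $B$, the complexes $C_*(\widetilde{P})$ and $C_*(S)$ are contractible.
Thus $B\half\otimes N$ is the localization of a symmetric null-cobordism
$N_B$ of $B\otimes K$, and $\chi(N_B)$ is a multiple of $[E]$.

Modulo the image of $K_0(\Z[D])$, the class $\chi(N)$ is a multiple of the
class of $\Pi=R\otimes_{\Z[D]}\Z[D/\langle t\rangle]$.
We remove this multiple by adding to $N$ copies of $\Pi[2]$,
with its standard form, and of the hyperbolic complex $\Pi[1]\oplus\Pi^*[3]$.
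These are also defined and Poincar\'e over $B$,
so the description of $B\half\otimes N$ remains valid.
Now $\xi=(K,N)$ is an element of $T(D)$, and $\iota\xi=\sigma(g)$.

By Lemma \ref{model}, the $B$-component of $\xi$ is $\partial y$,
where $y$ is the localization of the symmetric Poincar\'e complex
$N_B\cup E[2]$.
Hence $y$ is represented by the nonsingular form on
the middle homology of this complex, modulo torsion.
The class of this lattice is congruent modulo $2K_0(B)$ to the
Euler characteristic, which is a multiple of $[E]$.
After adding a hyperbolic form, the lattice is a sum of copies of $E$.
So each component of $y$ is admissible.

Let $\xi_0\in T(\langle t\rangle)$ be the image of $\xi$ under the retraction
$D\to\langle t\rangle$, and let $i$ be the inclusion of $\langle t\rangle$.
Then $\xi-i_*\xi_0$ has trivial $\Zt[D/C]$-component,
and $\iota i_*\xi_0\in I(D)$.
Since $K$ is acyclic over $\Zt[D/C]$, we have $\xi_0=\partial y_0$
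for some form $y_0$ over $\Qt[\langle t\rangle]$.
This form is a sum of forms of rank 1 on the trivial and sign representations.
These induce scalar multiples of the standard forms on the induced lattices,
and the $B$-component of each induced lattice is isomorphic to $E$.
Therefore the components $y_d$ of $y-i_*y_0$ are admissible,
and $\xi-i_*\xi_0=\sum_d\partial y_d$.
\end{proof}

Let $H$ be Hall's universal locally finite group \cite{Hall}.
Every finite group embeds in $H$,
and any two embeddings of a finite group are conjugate.
Hence if $G_1\leq G_2$ are finite then
every embedding of $G_1$ in $H$ extends to $G_2$.
In particular, each finite $G\leq H$ is the first factor of a subgroup
$G\times G$, and is conjugate to the second factor and to the diagonal.
Thus $H$ is mitotic, and so it is acyclic \cite{BDH}.
We fix an embedding of $D$ in $H$.

\begin{lemma}
\label{kill}
If $-1$ is a square modulo $m$ and $y\in W(B_d\half)$ is admissible
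then $\iota\partial y$ maps to $0$ in $L_3(\Z[H])$.
\end{lemma}

\begin{proof}
Let $m_1$ be the largest divisor of $m$ with the same prime factors as $d$,
and let $D_1\leq D$ be the dihedral subgroup of order $2m_1$ containing $t$.
Then $D_1$ is a retract of $D$, and $B_d$ is also a factor of $\Zt[D_1]$.
The $D_1$-module $E_d$ induces the $D$-module $\oplus_nE_{dn}$,
where $n$ runs over the divisors of $m/m_1$.
Hence, when $y$ is viewed as a class for $D_1$, it induces the sum of $y$
and of admissible classes for proper multiples of $d$.
By downward induction on $d$ it is enough to prove the lemma for $D_1$.
Thus we may assume that $m=m_1$.

Let $U=(\Z/m\Z)^\times$ and $G=C\rtimes U$.
Then $D\leq G$, and it suffices to show that $\iota\partial y$
maps to 0 in $L_3(\Z[G])$.
The kernel $U_0$ of $U\to(\Z/d\Z)^\times$ has odd order $m/d$.
The induced class $y'$ lies over the factor $A$ of $\Zt[G]$
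on which $c$ acts as a primitive $d$th root of unity.
Each absolutely irreducible representation of $A$ is induced from
a linear character of $C\rtimes U_0$, and has degree $\varphi(d)$.
Since $|G|/\varphi(d)$ is odd, these representations have defect 0,
and $A$ is a product of matrix rings over unramified extensions of $\Zt$.
Each of them restricts on $D$ to the representation given by $E_d$,
which is a sum of $\varphi(d)/2$ distinct absolutely irreducible representations.
By Frobenius reciprocity each occurs $\varphi(d)/2$ times
in the module induced from $E_d$.
This number is even, since the prime factors of $d$ are congruent to 1 modulo 4.

Consider a factor of $A$ which is a matrix ring preserved by the involution.
Under Morita equivalence the corresponding component of $y'$ becomes a sum
of scalar multiples of unimodular forms of even rank.
Hence it has even rank, and its determinant has even valuation.
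We shall use the classification of forms over local fields \cite{Sc}.

A representation of $A$ on which $U_0$ acts nontrivially is not self-dual.
For the corresponding factors, the involution either interchanges two factors,
which then have trivial Witt group,
or gives hermitian forms over an unramified quadratic extension.
Such a form is hyperbolic if its rank and the valuation of its determinant are even.
So these components of $y'$ are 0.

The remaining factor is $\mathrm{End}_{\Zt}(E_d)$,
with the involution adjoint to the $G$-invariant unimodular form
$\beta(x,x')=\mathrm{Tr}(x\bar{x}')$.
Tensoring with $\beta$ identifies $W(\Qt)$ with the Witt group of its localization,
and takes even unimodular forms to even nonsingular forms.
In $W(\Qt)$ the classes of even rank whose determinant has even valuation
are generated by $\langle1,1\rangle$ and
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.
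(Their discriminants $-1$ and $-3$ generate the units modulo squares,
and the only nonzero class of even rank and trivial discriminant
is $\langle1,1,1,1\rangle$.)
The second generator is even and unimodular, so is killed by $\partial$.
It remains to show that $\iota\partial(\beta\oplus\beta)=0$.

Write $\Q[G]=Y\oplus Y'$ as a module, where $Y=\Q(\zeta_d)$,
and let $\Phi$ be the orthogonal sum of two copies of $(Y,\beta)$
and the hyperbolic form on $Y'\oplus Y'^*$.
If a prime $\ell$ divides $m$ then $-1$ is a square in $\widehat{\Q}_\ell$.
Hence $\Phi$ is $\ell$-adically the hyperbolic form on a free module,
and so contains a self-dual free $\widehat{\Z}_\ell[G]$-lattice.
On the other hand, $\Z[\frac1m][\zeta_d]$ is self-dual for $\beta$.
It is a direct summand of $\Z[\frac1m][G]$,
since its ring of $\Z[\frac1m]$-endomorphisms is a factor of this group ring.
Hence $\Phi$ contains a self-dual projective $\Z[\frac1m][G]$-lattice.
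Patching these lattices together gives a self-dual $\Z[G]$-lattice in $\Phi$,
which is locally projective and hence projective.
Thus $(0,\Phi)$ is an element of $T(G)$, and $\iota(0,\Phi)=0$.
Its 2-adic image is $\partial(\beta\oplus\beta)$,
since the other summand of $\Phi$ comes from a hyperbolic form
on a projective $\Zt[G]$-module.
\end{proof}

\begin{theorem}
\label{dihedral}
Let $P$ be a $PD_3$-complex whose fundamental group is dihedral of order $2m$,
where $m>1$ is odd.
Then the following are equivalent:
\begin{enumerate}
\item $P$ bounds $\pi_1$-injectively;
\item $P$ is the $\pi_1$-injective boundary of an orientable $PD_4$-pair
$(Z,P)$ with $\pi_1(Z)$ finite;
\item every prime factor of $m$ is congruent to $1$ modulo $4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Corollary \ref{swan}.
If (3) holds then $-1$ is a square modulo $m$.
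By Lemmas \ref{orbifold} and \ref{kill}, the invariant $s$ of $P$
vanishes over $H$, and the image of $[P]$ in $H_3(H)$ is 0 since $H$ is acyclic.
As $H$ is locally finite, both already vanish over
some finite subgroup $\Gamma$ containing $D$.
Theorem \ref{main}, with $X=K(\Gamma,1)$, now gives (2).
\end{proof}

The automorphisms of $D$ act on $H_3(C)$ through the squares in
$(\Z/m\Z)^\times$, and the oriented homotopy type of $P$
is determined by its class in $H_3(D)$ \cite[Chapter 2]{Hi20}.
Thus these complexes bound $\pi_1$-injectively exactly when they have
orientation-reversing self homotopy equivalences.

We have not determined the image of $s$ in general,
and two questions about $\pi_1$-injectivity are left open.
\begin{enumerate}
\item Which other $PD_3$-complexes with virtually free fundamental group
bound $\pi_1$-injectively?
\item Does every aspherical $PD_3$-complex bound $\pi_1$-injectively?
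\end{enumerate}
A positive answer to Hillman's question on $PD_3$-groups,
with finitely presentable ambient groups, would give a positive answer to (2).

\end{document}
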